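\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathcal M}

\title{\bf Interactions for Cubic and Higher Order Extensions of the Poincar\'e Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study interactions invariant under extensions of the Poincar\'e algebra based on Lie algebras of order $F\ge3$, in dimension $D\ge 3$ and for arbitrary finite multiplets. We first show that, with the ordinary Leibniz rule, every invariant Lagrangian is at most quadratic in the fields. This was known for four multiplets of one cubic algebra in $D=4$. All invariant Lagrangians of the $p$-form multiplets are then obtained. We next consider the $\mathbb Z_3$-twisted Leibniz rule and show that, up to decoupled generators, exactly one cubic extension admits interactions. Interacting Lagrangians are constructed for it in any dimension. For $D\ge4$ the obstructions persist on the mass shell. This gives an analogue of the Coleman--Mandula theorem which needs neither a positive metric nor a mass gap, and it shows that the free $p$-form theories have no non-trivial non-linear deformation.
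\end{abstract}

\tableofcontents

\section{Introduction}

A free relativistic theory has many symmetries, and few of them survive when interactions are turned on. Coleman and Mandula \cite{cm} determined the surviving Lie algebras, and Haag, {\L}opusza\'nski and Sohnius \cite{hls} the surviving Lie superalgebras. Any other algebraic structure proposed as a space-time symmetry faces the same test.

One such structure is due to Rausch de Traubenberg and Slupinski \cite{flie1,flie2}. In their Lie algebras of order $F$, a translation can be a symmetric product of $F$ new generators. The most studied example has a vector generator $V_\mu$ with
\begin{equation}\label{cubic}
\{V_\mu,V_\nu,V_\rho\}=\eta_{\mu\nu}P_\rho+\eta_{\mu\rho}P_\nu+\eta_{\nu\rho}P_\mu .
\end{equation}
Free invariant Lagrangians were found in four dimensions \cite{cubic1}, and then for multiplets of $p$-forms in dimensions divisible by four \cite{pform,lect}. Moultaka, Rausch de Traubenberg and Tanasa \cite{cubic2} proved that the four $p$-form multiplets cannot interact when $D=4$. The lectures \cite{lect} leave the general case open, and also ask for an adapted superspace and for an analogue of the Coleman--Mandula theorem. A twisted coproduct \cite{hopf} and a parafermionic superspace \cite{para} have been constructed. To our knowledge, neither has led to an interacting Lagrangian for \eqref{cubic}, and the result of \cite{cubic2} has not been extended.

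In this paper we settle the existence of interactions, for all finite multiplets and any number of derivatives, under both of the rules used in \cite{lect} to transform a product of fields. With the ordinary Leibniz rule there are none, for any $F\ge3$. With the twisted rule there are none for \eqref{cubic}, and the only cubic extension which admits them is
\begin{equation}\label{exc}
\{S,S,V_\mu\}=2P_\mu ,\qquad\text{all other cubic brackets zero},
\end{equation}
where $S$ is a Lorentz scalar.

The strategy is that of \cite{cm}: an extra conserved charge over-constrains the momenta. For the twisted rule we use a charge of degree six in the generators. It is a known central element of the Clifford algebra of a binary cubic form \cite{haile}. The corresponding Hopf algebra and its central Hopf subalgebra have been studied in the theory of pre-Nichols algebras \cite{as,ac}, and we claim no novelty for the coproduct formula of Appendix \ref{appA}. What is new is the obstruction to interactions that it produces, and the determination of the algebras for which this obstruction vanishes.

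Section 2 contains the definitions. Section 3 is devoted to Lagrangians, first with the ordinary rule and then with the twisted one, and ends with a consequence for superspace. Section 4 treats scattering amplitudes and non-linear transformations. Three technical points are placed in appendices: the sextic charge in Appendix \ref{appA}, a classification of cubic brackets in Appendix \ref{appB}, and the ideal of the mass shell in Appendix \ref{appC}.

\section{Lie algebras of order $F$ and their multiplets}

We fix here the class of algebras and the meaning of invariance. Throughout, $F\ge3$, $D\ge3$ and $\eta=\mathrm{diag}(1,-1,\dots,-1)$. As in \cite{lect}, $P_\mu$ acts as $\partial_\mu$. Its eigenvalue is written $p_\mu$, so that physical momenta correspond to imaginary $p$.

\subsection{Higher order extensions: definition}

An elementary Lie algebra of order $F$ consists of a Lie algebra $\g_0$, a $\g_0$-module $\g_1$, and an equivariant symmetric $F$-linear bracket from $\g_1$ to $\g_0$ with $[\{Y,\dots,Y\},Y]=0$ for $Y\in\g_1$. In a representation, the bracket is the sum of the $F!$ ordered products.

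\begin{definition}\label{defext}
An extension of order $F$ of the Poincar\'e algebra is a real elementary Lie algebra of order $F$, $\g=I\mathfrak{so}(1,D-1)\oplus\g_1$, with $\g_1$ finite dimensional, $[P_\mu,\g_1]=0$, and a non-zero $F$-bracket.
\end{definition}

By equivariance the bracket commutes with $P_\mu$, so it is a translation:
\begin{equation}
\{Y_1,\dots,Y_F\}=F!\ \tau(Y_1,\dots,Y_F)\cdot P .
\end{equation}
We write $\tau(Y)=\tau(Y,\dots,Y)$. The map $\tau$ is Lorentz equivariant and non-zero, so its values span $\RR^D$. For the two algebras of the introduction,
\begin{equation}\label{taus}
\tau(\e\cdot V)=\tfrac12(\e\cdot\e)\,\e\quad\text{for \eqref{cubic}},\qquad
\tau(sS+\e\cdot V)=s^2\e\quad\text{for \eqref{exc}}.
\end{equation}
We call a cubic extension \emph{exceptional} if it is \eqref{exc}, possibly enlarged by generators which enter no non-zero cubic bracket.

\subsection{Representations and the Leibniz rule}

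\begin{definition}\label{defmult}
Let $\zeta$ be a root of unity whose order $r$ divides $F$. A multiplet of type $\zeta$ is a finite dimensional complex vector space $E$, with matrices $Y(p)$, linear in $Y\in\g_1$ and polynomial in $p$, and a constant matrix $K$, such that
\begin{equation}\label{rep}
Y(p)^F=\tau(Y)\cdot p,\qquad KY(p)=\zeta\,Y(p)K,\qquad K^r=1 .
\end{equation}
An $E$-valued field $\Phi$ and its products transform by
\[
\delta_Y\Phi=Y(\partial)\Phi,\qquad
\delta_Y(\Phi\otimes\Phi)=\delta_Y\Phi\otimes\Phi+K\Phi\otimes\delta_Y\Phi .
\]
\end{definition}

Irreducibility is not assumed, so $E$ can contain all the fields of a theory. The ordinary Leibniz rule, used for the Lagrangians of \cite{cubic1,pform,lect,cubic2}, is $\zeta=1$, $K=1$. Anticommuting parameters correspond to $\zeta=-1$, with $K$ the fermion parity. The twisted tensor product of \cite{lect,hopf} is the case $F=3$, $\zeta=q$, where $q$ denotes a primitive cube root of unity.

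On $n$ plane waves with momenta $p_1,\dots,p_n$, the generator $Y$ acts as
\begin{equation}
Y^{(n)}=\sum_{i=1}^nY_i,\qquad
Y_i=K\otimes\dots\otimes K\otimes Y(p_i)\otimes1\otimes\dots\otimes1 .
\end{equation}
For $X,Y\in\g_1$ and $i<j$ we have $Y_jX_i=\zeta X_iY_j$. The $\zeta$-binomial theorem then gives
\begin{equation}\label{binom}
\big(Y^{(n)}\big)^r=\sum_{i=1}^n Y(p_i)^r_{[i]},
\end{equation}
where $N_{[i]}$ denotes the matrix $N$ acting on the $i$th factor only.

\subsection{Invariant Lagrangians}

A translation invariant local action is a sum $I=\sum_nI_n$, possibly infinite, with
\[
I_n=\int d^Dx\ W_n(\partial_1,\dots,\partial_n)\,\Phi(x_1)\otimes\dots\otimes\Phi(x_n)\Big|_{x_i=x}.
\]
Modulo total derivatives, the \emph{vertex} $W_n$ is a polynomial on the subspace $\sum p_i=0$, with values in the dual of $E^{\otimes n}$. It is called invariant if it satisfies the Ward identity
\begin{equation}\label{ward}
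W_n(p_1,\dots,p_n)\,Y^{(n)}=0\qquad\text{for all }Y\in\g_1 .
\end{equation}
For Bose and Fermi fields and $\zeta=\pm1$, one takes $W_n$ graded symmetric, and \eqref{ward} is equivalent to $\delta_YI_n=0$. For the twisted rule the order of the factors matters, and \eqref{ward} is the definition of invariance, as is usual for Hopf algebra symmetries (see e.g.\ \cite{ss}). Our negative results assume neither permutation symmetry nor Lorentz invariance of $W_n$.

\section{Interacting Lagrangians}

An invariant vertex is annihilated by every product of the operators $Y^{(n)}$. We look for combinations of such products whose eigenvalues can be expressed through those of a single field.

\subsection{Additive charges}

We use a standard fact: if a matrix depends holomorphically on a point of a complex manifold, then on a dense open set its eigenvalues are locally holomorphic functions.

\begin{lemma}\label{add}
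Let $N(p)$ be a polynomial matrix, $b$ a bilinear form on $\CC^D$, and $W_n$ a non-zero vertex with $n\ge3$. Assume that
\[
W_n\Big(\sum_iN(p_i)_{[i]}+\sum_{i<j}b(p_i,p_j)\Big)=0 .
\]
Then on some open set $N(p)$ has a holomorphic eigenvalue whose Hessian is $b$. In particular $b$ is symmetric.
\end{lemma}

\begin{proof}
Choose a ball in $\{\sum p_i=0\}$ on which $W_n\neq0$ and the eigenvalues of all the $N(p_i)$ are holomorphic. The determinant of the matrix in brackets vanishes on this ball. It is a product of holomorphic factors, one for each choice of eigenvalues $z_i(p_i)$ of $N(p_i)$. One factor must therefore vanish identically:
\begin{equation}\label{fe}
\sum_iz_i(p_i)+\sum_{i<j}b(p_i,p_j)=0 .
\end{equation}
Replace $p_1,p_2,p_3$ by $p_1+tu$, $p_2+t'u'$, $p_3-tu-t'u'$. The coefficient of $tt'$ is
\[
z_3''(u,u')+b(u,u')-b(u,u')-b(u',u)=0 .
\]
Thus $b(u',u)=z_3''(u,u')$, which is symmetric.
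\end{proof}

\subsection{The ordinary Leibniz rule}

\begin{theorem}\label{thm1}
Let $\g$ be an extension of order $F\ge 3$ and let $r<F$, as is the case for $\zeta=\pm1$. For any multiplet of type $\zeta$, every invariant vertex with $n\ge3$ is zero.
\end{theorem}

\begin{proof}
Take $Y$ with $\tau(Y)\ne0$, and suppose $W_n\neq0$. By \eqref{binom}, Lemma \ref{add} applies with $N(p)=Y(p)^r$ and $b=0$. Some eigenvalue $z$ of $N$ is then an affine function of $p$ on an open set. By \eqref{rep}, $z^{F/r}=\tau(Y)\cdot p$. Since $F/r\ge2$ and the right-hand side has degree one, this is impossible.
\end{proof}

Supersymmetry escapes this argument because it has $r=F=2$.

We can now list all invariant Lagrangians for the multiplets of \cite{pform,lect}. After rescaling $V_\mu$, any collection of these multiplets transforms by
\begin{equation}\label{pf}
\delta\Psi_1=\sigma\Psi_2,\qquad\delta\Psi_2=\tilde\sigma\Psi_3,\qquad
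\delta\Psi_3=\e\cdot\partial\,\Psi_1 .
\end{equation}
Here $\sigma=\e^0+\e^i\Sigma_i$, $\tilde\sigma=\e^0-\e^i\Sigma_i$, and the $\Sigma_i$ form a possibly reducible representation of $\Sigma_i\Sigma_j+\Sigma_j\Sigma_i=2\delta_{ij}$. The $p$-forms arise when the $\Psi_a$ are bispinors.

\begin{corollary}\label{all}
For commuting fields, the Lagrangians invariant under \eqref{pf} are, up to constants and total derivatives, exactly
\[
\mathcal L=c^t\Psi_3+\Psi_1^tH(\partial)\Psi_3-\tfrac12\Psi_2^tH(\partial)\Psi_2 ,
\]
where $c$ is constant and $H$ is a polynomial matrix with $H(-p)^t=H(p)$ and $H\Sigma_i=-\Sigma_i^tH$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm1} only linear and quadratic terms remain. The linear term is read off from \eqref{pf}. Write the quadratic term as $\frac12\sum\Psi_a^tH_{ab}(\partial)\Psi_b$, with $H_{ba}(-p)^t=H_{ab}(p)$. The terms $\Psi_1\Psi_2$ and $\Psi_1\Psi_3$ of its variation give
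\[
H_{11}\sigma=(\e\cdot p)H_{32},\qquad H_{12}\tilde\sigma=(\e\cdot p)H_{33}.
\]
For $p^2\ne0$ choose $\e$ with $\e\cdot p=0$ and $\e\cdot\e\ne0$. Then $\sigma$ and $\tilde\sigma$ are invertible, so $H_{11}=H_{12}=0$, and hence $H_{32}=H_{33}=0$. The remaining conditions are $H_{13}=H_{31}$ and $H_{22}\tilde\sigma+\sigma^tH_{13}=0$. With $H=H_{13}$, the last one reads $H_{22}=-H$ and $H\Sigma_i=-\Sigma_i^tH$.
\end{proof}

The kinetic and mass terms of \cite{pform,lect} are the cases where $H$ is a constant matrix times $\Box$ or $m^2$. The mixing terms of \cite{cubic2} have $H$ linear in $\partial$.

\subsection{The twisted Leibniz rule}

Let now $F=3$ and $\zeta=q$. Equation \eqref{binom} then says that products of fields represent the algebra, so it gives no constraint. For $X,Y\in\g_1$ we consider instead
\[
Z(p)=\big(X(p)Y(p)-q\,Y(p)X(p)\big)^3 ,
\]
and denote by $Z^{(n)}$ the same expression in $X^{(n)}$ and $Y^{(n)}$. Put
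\[
\tau_0=\tau(X),\quad\tau_1=\tau(X,X,Y),\quad\tau_2=\tau(X,Y,Y),\quad\tau_3=\tau(Y).
\]
The calculation of Appendix \ref{appA} gives
\begin{align}
Z^{(n)}&=\sum_iZ(p_i)_{[i]}+\sum_{i<j}b(p_i,p_j),\label{Zn}\\
b(p,p')&=3(q-q^2)\big[(\tau_0\cdot p)(\tau_3\cdot p')-3(\tau_1\cdot p)(\tau_2\cdot p')\big].\label{b}
\end{align}
The form $b$ depends on the algebra but not on the multiplet. It is symmetric if and only if the bivector
\begin{equation}\label{Om}
\Omega(X,Y)=\tau_0\wedge\tau_3-3\,\tau_1\wedge\tau_2
\end{equation}
vanishes.

Suppose that $\tau(Y)=Q(Y)v(Y)$, with $Q(Y)=Q(Y,Y)$ a quadratic form and $v$ a linear map. Then $3\tau_1=Q(X)v(Y)+2Q(X,Y)v(X)$, and similarly for $\tau_2$, so that
\begin{equation}\label{OmQ}
\Omega(X,Y)=\tfrac43\big(Q(X)Q(Y)-Q(X,Y)^2\big)\ v(X)\wedge v(Y).
\end{equation}
By \eqref{taus}, $\Omega$ is non-zero for \eqref{cubic} and zero for \eqref{exc}.

\begin{theorem}\label{thm2}
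A cubic extension has a multiplet of type $q$ with a non-zero invariant vertex of some order $n\ge3$ if and only if it is exceptional. In particular \eqref{cubic} admits no interaction with the twisted rule.
\end{theorem}

\begin{proof}
An invariant vertex satisfies $W_nZ^{(n)}=0$. If $W_n\ne0$, then \eqref{Zn} and Lemma \ref{add} give $\Omega(X,Y)=0$ for all $X,Y$. By Lemma \ref{class} the extension is exceptional. The converse is the construction of the next subsection.
\end{proof}

\subsection{Interacting Lagrangians for the exceptional algebra}

Let $\phi$ be any finite collection of bosonic fields, and let $\psi,\chi$ be two further copies of it. For $Y=sS+\e\cdot V$ set
\begin{equation}\label{exmult}
\delta\phi=s\psi,\qquad\delta\psi=s\chi,\qquad\delta\chi=\e\cdot\partial\phi,
\qquad K=\mathrm{diag}(1,q^2,q).
\end{equation}
Any additional generator acts as zero. The relations \eqref{rep} hold, and the multiplet is Lorentz covariant. Brackets of the shape \eqref{exc} occur in \cite{flie3}. The multiplet and the action below are modelled on one-dimensional fractional supersymmetry \cite{fs}.

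For \emph{any} Poincar\'e invariant local action $I[\phi]$, define from its first two variations
\begin{equation}\label{lift}
\hat I[\phi,\psi,\chi]=I'[\phi](\chi)-\frac q2\,I''[\phi](\psi,\psi).
\end{equation}
We claim that every vertex of $\hat I$ satisfies \eqref{ward}. The term of order $n$ is the $n$th vertex of $I$ applied to
\[
\Theta=\sum_i\phi\cdots\chi_i\cdots\phi\ -\ q\sum_{i<j}\phi\cdots\psi_i\cdots\psi_j\cdots\phi ,
\]
where the products are tensor products and the subscripts mark positions. When $\delta$ passes $\phi$, $\psi$ or $\chi$ it picks up $1$, $q^2$ or $q$. The part of $\delta\Theta$ proportional to $s$ contains three kinds of words, with the following coefficients:
\[
\cdots\psi\cdots\chi\cdots:\ 1-q\,q^2,\qquad
\cdots\chi\cdots\psi\cdots:\ q-q,\qquad
\cdots\psi\cdots\psi\cdots\psi\cdots:\ -q(1+q^2+q^4).
\]
All three vanish. The part proportional to $\e$ is $\e\cdot(p_1+\dots+p_n)\,\phi\cdots\phi$, a total derivative. This proves the claim and completes the proof of Theorem \ref{thm2}.

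For a scalar field with potential $U$, writing $\psi=q\hat\psi$, we obtain
\begin{equation}\label{model}
\hat{\mathcal L}=\partial_\mu\phi\,\partial^\mu\chi-\tfrac12\partial_\mu\hat\psi\,\partial^\mu\hat\psi
-U'(\phi)\chi+\tfrac12U''(\phi)\hat\psi^2 .
\end{equation}
Varying $\chi$ gives the non-linear equation $\Box\phi+U'(\phi)=0$, so the model is interacting in any dimension. Its kinetic term is indefinite, like those of Corollary \ref{all}. Its invariance is the twisted identity \eqref{ward}; by Theorem \ref{thm1} it cannot be an ordinary symmetry.

\subsection{Superspace}

A superspace produces interactions because the product of two superfields is again a superfield. In components, such a product is a polynomial map $T(p_1,p_2):E\otimes E\to E$ with $T\,Y^{(2)}=Y(p_1+p_2)\,T$ for all $Y$.

\begin{corollary}
If $r<F$, or if $r=F=3$ and $\g$ is not exceptional, then $T=0$. In particular \eqref{cubic} has no non-zero product of superfields with finitely many components, for either Leibniz rule.
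\end{corollary}

\begin{proof}
Take $N=Y^r$ and $b=0$ in the first case, and $N=Z$ and \eqref{b} in the second. Then $T$ intertwines $N(p_1)_{[1]}+N(p_2)_{[2]}+b(p_1,p_2)$ with $N(p_1+p_2)$. Where $T\neq0$ these matrices share an eigenvalue. As in Lemma \ref{add}, we get $z_1(p_1)+z_2(p_2)+b(p_1,p_2)=z(p_1+p_2)$ on a ball. The mixed derivative gives $z''=b$, which was excluded in the proofs of Theorems \ref{thm1} and \ref{thm2}.
\end{proof}

This does not conflict with \cite{para}, where the symmetric bracket is replaced by a coloured one in order to act on products.

\section{A Coleman--Mandula theorem}

In an interacting theory the transformations may be non-linear, or may close only on shell. The Ward identity then holds only on the mass shell. In this section $D\ge4$ and $n\ge3$. Let $\M$ be the complex variety
\[
\sum_ip_i=0,\qquad p_i^2+m_i^2=0\quad(i=1,\dots,n),
\]
with $m_i\ge0$, and let $\M^\circ$ be the open subset where the momenta are pairwise linearly independent. A relation $\sum\lambda_i\,d(p_i^2)=0$ on $\{\sum p_i=0\}$ means $\lambda_1p_1=\dots=\lambda_np_n$. These differentials are therefore independent on $\M^\circ$, which is a manifold. Its physical part consists of the points with imaginary momenta.

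\subsection{Scattering amplitudes}

We weaken Definition \ref{defmult}. Each leg may have its own finite dimensional space of polarisations, and $Y(p)$ need only be holomorphic and satisfy \eqref{rep} on the mass shell, near the momenta considered. All particles are counted as incoming. No scalar product is required.

\begin{theorem}\label{thm3}
Assume that $r<F$, or that $r=F=3$ and $\g$ is not exceptional. Let $W_n$ be continuous on an open subset of $\M^\circ$ or of its physical part. If $W_n$ satisfies \eqref{ward}, then $W_n=0$.
\end{theorem}

\begin{proof}[Proof for $r<F$]
Put $\ell=F/r\geq 2$, and fix a point where $W_n\ne0$. Let
\[
R(f_1,\dots,f_n)=\prod(w_1+\dots+w_n),
\]
the product being over the $\ell^n$ choices of roots $w_i^\ell=f_i$. This is a polynomial in the $f_i$. The identity \eqref{ward} extends by linearity to complex $Y$. By \eqref{binom} and \eqref{rep}, it gives $R(a\cdot p_1,\dots,a\cdot p_n)=0$ for every $a=\tau(Y)$. These vectors form a non-zero cone stable under $SO(D,\CC)$, whose closure therefore contains the complex null cone $\mathcal N$.

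Regard $f_i=a\cdot p_i$ as non-zero elements of the function field $\CC(\mathcal N)$. Since $R=0$, there are roots $w_i$ with $\sum w_i=0$ in the Galois extension that they generate. The Galois group multiplies each $w_i$ by a character, and eigenvectors with distinct characters are linearly independent. So some $w_j$ with $j\ne1$ has the same character as $w_1$. Then $w_1/w_j\in\CC(\mathcal N)$, and $f_1/f_j$ is an $\ell$th power in this field.

The metric has rank at least $D-2\ge2$ on $p_1^\perp$. Hence the null vectors of $p_1^\perp$ which are not multiples of $p_1$ span $p_1^\perp$. One of them, $a_0$, has $a_0\cdot p_j\ne0$. The cone $\mathcal N$ is smooth at $a_0$, and $df_1\neq0$ on its tangent space $a_0^\perp$. So $f_1/f_j$ has a simple zero at $a_0$ and is not an $\ell$th power, a contradiction.
\end{proof}

\begin{proof}[Proof for $r=F=3$]
Suppose that $W_n\ne0$ near some point. Then $\det Z^{(n)}=0$ there, for all $X,Y$. The physical part is a real form of $\M^\circ$, so in both cases the determinant vanishes on a complex neighbourhood of the point.

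Choose independent vectors $u,u'$ orthogonal to $p_1$ and $p_2$. By Lemma \ref{class}, the bivectors $\Omega(X,Y)$ span a non-zero Lorentz submodule of $\Lambda^2\RR^D$. This is all of $\Lambda^2\RR^D$, because the real Lie algebra $\mathfrak{so}(1,D-1)$ is simple. We can thus choose $X,Y$ with
\begin{equation}\label{asym}
b(u,u')\ne b(u',u).
\end{equation}
A small complex Lorentz transformation of the point and of $u,u'$ preserves \eqref{asym}. These transformations act transitively on the non-zero vectors of each mass shell. We may therefore assume that the eigenvalues of every $Z(p_i)$ are holomorphic near the point, which we call $p^0$. As before, \eqref{fe} holds on $\M^\circ$ near $p^0$ for some choice of eigenvalues.

Now let $p_1,p_2$ vary on their shells with $p_1\cdot p_2$ fixed. The non-zero vector $k=p_1+p_2$ has constant square. So $k=\Lambda(k)k^0$, with $\Lambda(k)\in SO(D,\CC)$ holomorphic and $\Lambda(k^0)=1$. Put $p_j=\Lambda(k)p_j^0$ for $j\ge3$. Equation \eqref{fe} becomes
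\[
z_1(p_1)+z_2(p_2)+h(p_1+p_2)+b(p_1,p_2)=0
\]
for some holomorphic $h$. Extend $z_1,z_2,h$ holomorphically off their quadrics. The three constraints on $p_1,p_2$ have independent differentials, so near $p^0$ the left-hand side equals
\[
\lambda_1\,(p_1^2+m_1^2)+\lambda_2\,(p_2^2+m_2^2)+\lambda_3\,(p_1\cdot p_2-p_1^0\cdot p_2^0)
\]
with holomorphic $\lambda_i$. Substitute $p_1=p_1^0+tu$ and $p_2=p_2^0+t'u'$. The constraints become $t^2u^2$, $t'^2u'^2$ and $tt'\,u\cdot u'$, and the coefficient of $tt'$ is
\[
h''(u,u')+b(u,u')=\lambda_3(p^0)\,u\cdot u' .
\]
The same relation holds with $u$ and $u'$ exchanged. This contradicts \eqref{asym}.
\end{proof}

\subsection{Non-linear transformations}

We return to commuting fields, the ordinary Leibniz rule, and a multiplet as in Definition \ref{defmult}. Once their kinetic and gauge fixing terms are combined, the $p$-form actions of \cite{pform,lect} take the form
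\begin{equation}\label{free}
I_2=-\tfrac12\int d^Dx\ \Phi^tG\,(\Box+m^2)\Phi ,
\end{equation}
with $G$ constant, symmetric and invertible.

\begin{theorem}\label{thm4}
Let $I=I_2+I_3+\cdots$, with $I_2$ as in \eqref{free}, and $\delta_Y\Phi=Y(\partial)\Phi+O(\Phi^2)$ be formal series of translation invariant local terms. If $\delta_YI=0$ for all $Y\in\g_1$, then a formal local redefinition $\Phi\to\Phi+O(\Phi^2)$ turns $I$ into $I_2$.
\end{theorem}

No closure condition is imposed on the non-linear terms of $\delta_Y$.

\begin{proof}
Let $I_n$ be the first non-zero term with $n\ge3$. At order $n$, the linear variation of $I_n$ cancels against a variation of $I_2$. The vertex of the latter lies in the ideal generated by the $p_i^2+m^2$. Hence $W_n$ satisfies \eqref{ward} on $\M$, and it vanishes on $\M^\circ$ by Theorem \ref{thm3}. By Lemma \ref{ideal}, $W_n$ lies in the same ideal. This means that
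\[
I_n=\int d^Dx\ \rho(\Phi)^tG\,(\Box+m^2)\Phi ,
\]
with $\rho$ local and of degree $n-1$. The substitution $\Phi\to\Phi+\rho(\Phi)$ removes $I_n$ and otherwise changes only higher orders of $I$. It also preserves the linear part of $\delta_Y$. We conclude by induction on $n$.
\end{proof}

\section{Conclusion}

The question of interactions raised in \cite{lect} has a negative answer for the algebra \eqref{cubic}, in every dimension $D\ge3$, for every finite multiplet and for both Leibniz rules. Corollary \ref{all} gives all the invariant Lagrangians of its $p$-form multiplets, and Theorem \ref{thm4} shows that the free $p$-form theories cannot be deformed. With the ordinary rule, interactions are excluded for every order $F\geq3$. With the twisted rule, the single cubic algebra \eqref{exc} survives, and \eqref{lift} provides invariant interactions for it.

Several cases are not covered. The first is the fully twisted rule $r=F$ for $F\ge4$, where we know no substitute for the charge $Z$. Next, we have assumed that all of $\g_1$ obeys the same Leibniz rule. If commuting and anticommuting parameters coexist, Theorem \ref{thm1} applies as soon as the generators of one kind have a non-zero bracket among themselves, but not to purely mixed brackets. Brackets involving central charges, such as the quartic ones induced by $N=2$ supersymmetry \cite{quartic}, lie outside Definition \ref{defext}, as do the infinite dimensional anyonic extensions described in \cite{lect}. Finally, we have not studied the quantisation of \eqref{model}.

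\appendix

\section{The sextic charge on a twisted tensor product}\label{appA}

Write $[U,T]_\lambda=UT-\lambda TU$. From $1+q+q^2=0$ we get, in any associative algebra,
\begin{equation}\label{serre}
[U,[U,T]_q]_{q^2}=U^2T+UTU+TU^2,\qquad
[[U,T]_q,T]_{q^2}=UT^2+TUT+T^2U ,
\end{equation}
and therefore
\begin{equation}\label{cube}
(U+T)^3=U^3+T^3+[U,[U,T]_q]_{q^2}+[[U,T]_q,T]_{q^2}.
\end{equation}
Let $A_k,B_k$ ($k=1,2$) satisfy, for all numbers $x,y$,
\[
(xA_k+yB_k)^3=\alpha_kx^3+\beta_kx^2y+\gamma_kxy^2+\delta_ky^3
\]
with scalar coefficients. Assume that $L_2L_1=qL_1L_2$ whenever $L_k\in\{A_k,B_k\}$. Put $C_k=[A_k,B_k]_q$. By \eqref{serre},
\[
[A_k,C_k]_{q^2}=\beta_k,\qquad[C_k,B_k]_{q^2}=\gamma_k .
\]
Since $[A_2,B_1]_q=0$, we have
\[
[A_1+A_2,B_1+B_2]_q=C_2+M+C_1,\qquad M=(1-q^2)A_1B_2 .
\]
Set $\kappa=q^2(1-q^2)=q^2-q$. Moving the letters of index $2$ to the right gives
\[
[C_2,C_1]_q=0,\qquad
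[C_2,M]_q=\kappa A_1[C_2,B_2]_{q^2}=\kappa\gamma_2A_1,\qquad
[M,C_1]_q=\kappa[A_1,C_1]_{q^2}B_2=\kappa\beta_1B_2 ,
\]
and also
\[
[C_2,A_1]_{q^2}=[A_1,M]_{q^2}=[M,B_2]_{q^2}=[B_2,C_1]_{q^2}=0 .
\]
Formula \eqref{cube} with $U=C_2$, $T=M$ now gives $(C_2+M)^3=C_2^3+M^3$. With $U=C_2+M$, $T=C_1$ it gives
\[
(C_2+M+C_1)^3=C_2^3+M^3+C_1^3+\kappa\beta_1\gamma_2 .
\]
Finally $M^3=(1-q^2)^3q^3A_1^3B_2^3=3(q-q^2)\alpha_1\delta_2$. Hence
\begin{equation}\label{cop}
\big([A_1+A_2,B_1+B_2]_q\big)^3=C_1^3+C_2^3+(q-q^2)(3\alpha_1\delta_2-\beta_1\gamma_2).
\end{equation}

Take $A_1=X_1+\dots+X_{n-1}$ and $A_2=X_n$, and define $B_1,B_2$ from $Y$ in the same way. By \eqref{binom} the hypotheses hold with
\[
(\alpha,\beta,\gamma,\delta)=(\tau_0\cdot p,\ 3\tau_1\cdot p,\ 3\tau_2\cdot p,\ \tau_3\cdot p),
\]
where $p=p_1+\dots+p_{n-1}$ for $k=1$ and $p=p_n$ for $k=2$. Moreover $C_2^3=Z(p_n)_{[n]}$, because $K^6=1$. Equations \eqref{Zn} and \eqref{b} follow from \eqref{cop} by induction on $n$.

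\section{Cubic brackets with vanishing obstruction}\label{appB}

\begin{lemma}\label{class}
A cubic extension with $\Omega(X,Y)=0$ for all $X,Y$ is exceptional.
\end{lemma}

\begin{proof}
Taking the exterior product of \eqref{Om} with $\tau_1$ gives
\begin{equation}\label{three}
\tau(X)\wedge\tau(Y)\wedge\tau(X,X,Y)=0 .
\end{equation}
The derivative of $\tau$ at $X$ along $Y$ is $3\tau(X,X,Y)$. If it were always parallel to $\tau(X)$, the map $\tau$ would have a constant direction, whereas its values span $\RR^D$. So there is $X_0$ with $e=\tau(X_0)\ne0$ such that the linear map
\[
\bar v(Y)=\tau(X_0,X_0,Y)\bmod e
\]
is not zero. Let $\bar\tau=\tau\bmod e$. By \eqref{three}, $\bar\tau(Y)\wedge\bar v(Y)=0$.

On the dense set where $\bar v(Y)\ne0$, the vector $\bar\tau(Y)$ lies in the image of $\bar v$. Hence $\bar v$ is onto $\RR^D/\RR e$, which has dimension at least two. Its components are independent linear forms, so $\bar\tau_i\bar v_j=\bar\tau_j\bar v_i$ implies $\bar\tau=Q\bar v$, with $Q$ a non-zero quadratic form. Formula \eqref{OmQ}, applied to $\bar\tau$, shows that $Q$ has rank one. Changing the sign of $\bar v$ if necessary, we have $\bar\tau=s^2\bar v$ for a linear form $s$.

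We next show that $s^2$ divides $\tau$ itself. Let $s(Y)=0$ and $\bar v(Y)\ne0$. Then $\bar\tau(Y)=\bar\tau(X,Y,Y)=0$ for all $X$, so $\tau(Y)=c\,e$ and $\tau(X,Y,Y)=c'(X)\,e$. Also $3\bar\tau(X,X,Y)=s(X)^2\bar v(Y)$. The equation $\Omega(X,Y)=0$ becomes
\[
s(X)^2\big(c\,\bar v(X)-c'(X)\,\bar v(Y)\big)=0 .
\]
For generic $X$ the two vectors are independent, so $c=0$ and $c'=0$. Such $Y$ are dense in $\ker s$, since $\bar v$ has rank at least two. Thus $\tau$ and its first derivatives vanish on $\ker s$. It follows that $\tau=s^2v$, with $v:\g_1\to\RR^D$ linear and onto.

The greatest common divisor of the components of $\tau$ is $s^2$. By equivariance, the line $\RR s$ is a representation of the Lorentz algebra, and it is trivial because this algebra is semisimple. Hence $s$ is invariant and $v$ is equivariant. The scalar and vector representations are irreducible and inequivalent, so $(s,v)$ maps onto $\RR\oplus\RR^D$. By complete reducibility,
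\[
\g_1=\langle S\rangle\oplus\langle V_\mu\rangle\oplus(\ker s\cap\ker v).
\]
The first two summands obey \eqref{exc}, and the third enters no non-zero cubic bracket.
\end{proof}

\section{The ideal of the mass shell}\label{appC}

\begin{lemma}\label{ideal}
Let $D\ge4$ and $n\ge3$. A polynomial on $\{\sum p_i=0\}$ which vanishes on $\M^\circ$ lies in the ideal $J$ generated by the $p_i^2+m_i^2$.
\end{lemma}

\begin{proof}
The ideal $J$ has $n$ generators, so every component of $\M$ has dimension at least $d=(n-1)D-n$. Consider the subset where two given momenta, say $p_1$ and $p_2$, are dependent. One of them lies on its shell and the other is a multiple of it, which leaves at most $D$ parameters. Each of $p_3,\dots,p_{n-1}$ adds at most $D-1$, and $p_n$ is then fixed. This subset has dimension at most
\[
D+(n-3)(D-1)=d-(D-3)<d .
\]
So $\M^\circ$ is dense in $\M$. On $\M^\circ$ the generators of $J$ have independent differentials. Therefore $J$ has codimension $n$ and is reduced at the generic point of each component. By Macaulay's unmixedness theorem \cite[Ch.~18]{eis}, a polynomial ideal of codimension $n$ with $n$ generators has no embedded primes. Hence $J$ is radical, and the Nullstellensatz gives the result.
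\end{proof}

\end{document}
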